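# The Weisfeiler–Leman dimension of graphs of bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct graphs of pathwidth at most $k$ whose Weisfeiler–Leman dimension is at least $5k/6-O(1)$. We also prove that the constant $5/6$ is exact for graphs of treewidth $k$ with bounded colour classes, and even with classes of size $o(\sqrt k)$. The best published bounds for treewidth $k$ were $k/2-O(1)$ from below and $k$ from above.

## 1. Introduction

The $d$-dimensional Weisfeiler–Leman algorithm compares two graphs by refining a colouring of their $d$-tuples of vertices. The WL-dimension of a graph is the least $d$ for which the algorithm distinguishes it from every nonisomorphic graph. Cai, Fürer and Immerman [4] showed that this number is unbounded, even for graphs with colour classes of size four.

The dimension is bounded on every class with an excluded minor [11], and one wants to know its maximum on the basic classes of this kind. For planar graphs the maximum was recently shown to be $2$ [9]. For graphs of treewidth $k$, Grohe and Mariño [12] proved the bound $k+2$. Kiefer and Neuen [16] placed the maximum between $\lceil k/2\rceil-2$ and $k$, which left the leading constant open. Their lower bound comes from the construction of [4], and the same gap remained for bounded colour classes. We prove the following two theorems.

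**Theorem 1.** *There are graphs of pathwidth at most $k$ and WL-dimension at least $5k/6-O(1)$. They can be chosen uncoloured, or coloured with classes of size at most an absolute constant $s_0$.*

**Theorem 2.** *For every integer $L\ge2$, a graph of treewidth at most $k$ with colour classes of size at most $s$ has WL-dimension at most $5k/6+O(k/L+L^2+s^2L)$.*

Thus, for $s_0\le s=o(\sqrt k)$, the largest WL-dimension of a graph of treewidth $k$ with classes of size at most $s$ is $(5/6+o(1))k$. The same holds for pathwidth. Theorem 2 also applies to an uncoloured graph whose colour refinement classes are small. We do not prove the upper bound for arbitrary class sizes. There the maximum now lies between $5k/6-O(1)$ and $k$.

For Theorem 1 we pass a parity bit through six vertices as the sign of a permutation, in such a way that no four pebbles determine it. The sign is split into additive shares, as in the private circuits of Ishai, Sahai and Wagner [15]. The gadgets are assembled on a grid following [4, 6, 16].

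For Theorem 2 we descend a tree decomposition, as in [12, 16], but spend only five pebbles on every six vertices of a bag. One step passes to classes of twins, a reduction used for the WL-dimension in [10]. The group-theoretic part borrows devices from the study of bases [3, 13] and depends on the classification of finite simple groups.

Section 2 collects the known results we use, and Section 3 constructs the gadget. Sections 4 and 5, which do not depend on Section 3, treat stabilizers and separators. Both theorems are proved in Section 6.

## 2. Graphs, games, groups

### 2.1. Notation

Graphs are finite, simple and vertex-coloured, and isomorphisms preserve colours. A **class** is a colour class. We write $N(D)$ for the set of neighbours of $D$ outside $D$.

Put $c(n)=\lfloor5n/6\rfloor$. Then $c(a)+c(b)\le c(a+b)$. Moreover, $c(n)=c(n-1)$ if $n\equiv1\pmod 6$, and $c(n)=c(n-1)+1$ otherwise.

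### 2.2. Games

In the bijective $w$-pebble game on $X,X'$, Spoiler takes one of $w$ pairs of pebbles. Duplicator names a bijection $h$ between the vertex sets, and Spoiler puts the pair on some $v,h(v)$. Duplicator must keep the pebbled map a partial isomorphism. She wins if and only if the $(w-1)$-dimensional algorithm does not distinguish the graphs [4, 14].

Let $\mathcal F_w(X,X')$ be the set of pebbled maps from which she wins. These sets contain the restrictions of isomorphisms to at most $w$ vertices, and they are closed under restriction, inversion and composition. A member extends, within $\mathcal F_w(X,X')$, to any larger domain of size at most $w$.

### 2.3. Bags

The next lemma collects standard properties of the maximal cliques of a minimal triangulation [2].

**Lemma 2.1.** *A graph $X$ of treewidth at most $k$ has a family of sets of size at most $k+1$, called bags and including $\varnothing$, with the following properties for every bag $\Omega$.*

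1. *For each component $D$ of $X-\Omega$ there is a bag $\Omega'$ with $N(D)\subsetneq\Omega'\subseteq N(D)\cup D$.*
2. *If $N(D)\neq\varnothing$ for such a $D$, then $X-N(D)$ has a second component with neighbourhood $N(D)$.*
3. *Any two nonadjacent vertices of $\Omega$ lie in $N(D)$ for some such $D$.*

### 2.4. Groups

We use the following facts about finite groups.

- A primitive group of degree $n$ not containing $\mathrm{Alt}(n)$ has at most $n/2$ points with trivial pointwise stabilizer (Bochert; see [7, §3.3]). It also has a colouring with at most four colours that only the identity preserves (Seress and Dolfi; see [8, Lemma 1]).
- A primitive group preserving no product structure $\Sigma_1^d$, $d\ge2$, is affine, almost simple or of simple diagonal type (O'Nan–Scott; see [5, Chapter 4]).
- The outer automorphism group of a simple group is solvable (Schreier's conjecture, a consequence of the classification).
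- A $p$-group of class two whose characteristic abelian subgroups are cyclic is a central product of a cyclic group and an extraspecial group, the latter of exponent $p$ if $p$ is odd (P. Hall).

For Hall's theorem, Clifford theory and the representations of extraspecial groups, see [1].

## 3. The sign gadget

### 3.1. Quadratic functions

Let $O=\{1,\dots,6\}$, and let $\operatorname{sgn}g\in\mathbb F_2$ be the parity of $g\in\mathrm{Sym}(O)$. Write $e_a$ for the unit vectors of $\mathbb F_2^O$ and $\mathbf 1$ for their sum. Let $E$ be the space of vectors of even weight. The standard pairing identifies $W=\mathbb F_2^O/\langle\mathbf 1\rangle$ with the dual of $E$. A permutation fixing the image of $u\in E$ in $W$ fixes $u$, because $u$ and $u+\mathbf 1$ have different weights.

**Lemma 3.1.** *Any three vectors of $W$ are fixed by an odd permutation.*

*Proof.* Representatives of the vectors label the six points by elements of $\mathbb F_2^3$. If two labels agree, take a transposition. Otherwise exactly two labels $p,p+\tau$ are missing. Adding $\tau$ to the labels is then a product of three transpositions, and it changes each representative by $0$ or $\mathbf 1$. ∎

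A **quadratic function** on $E$ has the form
$$p(u)=\sum_{ab\in A}u_au_b+\langle l,u\rangle+l_0,$$
where $A$ is a graph on $O$. The 15-dimensional space of graphs maps onto the 10-dimensional space of alternating forms on $E$, and the kernel is spanned by the spanning stars. Hence
$$\nu(p)=\deg A+|A|\,\mathbf 1\in E$$
depends only on the polar form of $p$. Here $\deg A$ is the degree vector modulo 2 and $|A|$ is the number of edges. The map $\nu$ is linear and onto, and $\nu(p\circ g)=g^{-1}\nu(p)$.

A **solution** for $p$ is a pair of a map $\varphi:E\to W$ and a bit $t$ such that
$$\langle\varphi(u),\mathbf 1\rangle=p(u),\qquad\langle\varphi(u)+\varphi(u+d),d\rangle=t$$
for all $u\in E$ and all $d$ of weight 2 or 6.

**Lemma 3.2.** *A quadratic function $p$ has a solution if and only if $\nu(p)=0$.*

*Proof.* For even $u$ and odd $v$ we have
$$p(u)+p(u+\mathbf 1)=\langle\deg A,u\rangle+|A|+\langle l,\mathbf 1\rangle,\qquad\sum_ap(v+e_a)=\langle\deg A,v\rangle+\langle l,\mathbf 1\rangle.\tag{3.1}$$
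Let $(\varphi,t)$ be a solution. The first expression equals $t$, so after adding a star we may assume $\deg A=0$. Represent $\varphi(v+e_a)$ by the vector $f^a$ with $f^a_a=0$. Summing $f^a_b+f^b_a=t$ over the 15 pairs shows that the second expression also equals $t$. Thus $|A|$ is even and $\nu(p)=0$.

Conversely, we may assume that $\deg A=0$ and $|A|$ is even. The map $\varphi(u)_a=\sum_{b>a}u_b$, with $t=1$, is a solution for $u_2+u_4+u_6$. By linearity we may therefore assume $\langle l,\mathbf 1\rangle=0$. Both expressions (3.1) now vanish. Put $\psi(v)=v_1p(v+e_1)$ and $\varphi(u)_a=\psi(u+e_a)$. Then
$$\langle\varphi(u),\mathbf 1\rangle=p(u)+u_1\sum_ap(u+e_1+e_a)=p(u),$$
and $(\varphi,0)$ is a solution. ∎

**Lemma 3.3.** *Let $S\le Z$ be spaces over $\mathbb F_2$. Let $D$ be an alternating form on $Z$ and $R$ a bilinear form on $S\times Z$, both zero on $S\times S$. Then $R$ extends to a form $F$ on $Z$ with $F(z,z')+F(z',z)=D(z,z')$. If $D=0$, then $F$ can be chosen alternating.*

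*Proof.* Take a complement $C$ of $S$. The equation determines $F$ on $C\times S$. On $C\times C$ use the strictly upper triangular part of $D$. ∎

### 3.2. Construction

Fix quadratic functions $p_n$, $n\in E$, with $\nu(p_n)=n$ and $p_0=0$. Put $B(u,v)=\sum_{a<b}u_av_b$.

For $1\le i\le5$ let $Z_i=\mathbb F_2\times\mathbb F_2\times E\times E$, with elements $(\lambda,\mu,n,u)$. Let $Z_0$ be the subspace given by $\mu=0$, $n=0$. We identify $d\in E$ with $(0,0,0,d)$. The **global places** are $[u]=(1,0,0,u)$ and the **local places** are $[n,u]=(0,1,n,u)$. Each $Z_i$ is spanned by the places it contains.

The gadget $Q$ has the following vertices:

- **points** $x\in O$;
- **marks** $(x,b)$, where $x\in O$ and $b_0,\dots,b_5$ are bits with $b_1+\dots+b_5\equiv x\pmod2$;
- **sums** $(u,y)$, where $u\in E$ and $y_0,\dots,y_5$ are bits with sum $0$;
- for each **index** $i=0,\dots,5$, a **row** $(z,\alpha)$ and a **column** $(z,\alpha)$ for every place $z\in Z_i$ and every $\alpha\in Z_i^*$;
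- for each index $i=1,\dots,5$, **tests** $(n,t,u,f)\in E\times\mathbb F_2\times E\times W$, **outputs** $(n,o)\in E\times\mathbb F_2$, and a pair $\{0,1\}$ called the $i$th **share**.

The colour of a vertex records its kind and index and, for a row or column, whether its place is global. There are six relations. Two indexed vertices can be related only if they have the same index $i$.

- **(R1)** A mark $(x,b)$ is joined to $x$, to the sums with $u_x=b_0$, and to the outputs with $n_x+o=b_i$. An output $(n,o)$ is joined to the vertex $o$ of its share.
- **(R2)** A row $(z,\alpha)$ and a column $(z',\alpha')$ are joined if $\alpha(z')=\alpha'(z)$.
- **(R3)** They are related if $z=z'$.
- **(R4)** They are related if $i=0$, $z=z'=[u]$, and $\alpha+\alpha'=B(u,\cdot)$ on $E$.
- **(R5)** A row $([u],\alpha)$ is joined to the sums $(u,y)$ with $y_i=\alpha([u])$. A row $([n,u],\alpha)$ is joined to both outputs $(n,o)$, and to the tests $(n,t,u,f)$ with $\langle f,\mathbf 1\rangle=\alpha([n,u])+p_n(u)$.
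- **(R6)** Tests $(n,t,u,f)$ and $(n,t,u+d,f')$ are joined if $d$ has weight 2 or 6 and $\langle f+f',d\rangle=t$.

To obtain a simple graph, draw each of (R3) and (R4) to a newly coloured copy of the columns, matched to the originals. This does not change the automorphism group, so we ignore these copies.

We construct automorphisms from the following data.

- **(D1)** A permutation $g\in\mathrm{Sym}(O)$, a vector $\tau\in E$, and bits $\varepsilon_1,\dots,\varepsilon_5$ with sum $\operatorname{sgn}g$.
- **(D2)** Bilinear forms $F_i$ on $Z_i$, with $q_i(z)=F_i(z,z)$, such that for $u,d\in E$
$$\sum_{i=0}^5q_i([u])=0,\qquad F_0([u],d)+F_0(d,[u])=B(gu+\tau,gd)+B(u,d).\tag{3.2}$$
Put $\nu_i=\nu(u\mapsto q_i([u]))$.
- **(D3)** Linear maps $Y_i:\mathbb F_2\times E\to E$. Put
$$g_i(\lambda,\mu,n,u)=(\lambda,\ \mu,\ g(n+\mu\nu_i),\ gu+\lambda\tau+Y_i(\mu,n)).$$
- **(D4)** For each $i\ge1$ and $n\in E$, a solution $(\varphi,t_0)$ for
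$$P_{i,n}(u)=p_n(u)+q_i([n,u])+p_{n'}(u'),\qquad\text{where }[n',u']=g_i[n,u].$$

The solutions in (D4) exist because $\nu(P_{i,n})=n+\nu_i+g^{-1}n'=0$. By (3.2), the polar form of $q_0$ on $E$ is that of the inversion graph of $g$. In that graph $x$ has degree $x+gx$ modulo 2. Thus (3.2) implies
$$\sum_{i=1}^5(\nu_i)_x=(\nu_0)_x=x+gx+\operatorname{sgn}g.\tag{3.3}$$

Substitution in (R1)–(R6), with (3.3) for the marks, shows that the following map is an automorphism.

| Vertex | Image |
|---|---|
| point $x$ | $gx$ |
| mark $(x,b)$ | $(gx,b')$, where $b'_0=b_0+\tau_{gx}$ and $b'_i=b_i+(\nu_i)_x+\varepsilon_i$ |
| sum $(u,y)$ | $(gu+\tau,\ (y_i+q_i([u]))_i)$ |
| row $(z,\alpha)$ | $(g_iz,\ (\alpha+F_i(z,\cdot))\circ g_i^{-1})$ |
| column $(z,\alpha)$ | $(g_iz,\ (\alpha+F_i(\cdot,z))\circ g_i^{-1})$ |
| test $(n,t,u,f)$ | $(n',\ t+t_0,\ u',\ g(f+\varphi(u)))$ |
| output $(n,o)$ | $(n',o+\varepsilon_i)$ |
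| share vertex $o$ | $o+\varepsilon_i$ |

For any $j\ge1$, the conditions on $\sum\varepsilon_i$ and $\sum q_i$ can be met by choosing $\varepsilon_j$ and $F_j$ last. We call this **completing at $j$**.

**Proposition 3.4.** *If an automorphism of $Q$ induces $g$ on $O$, then the number of shares it flips has parity $\operatorname{sgn}g$.*

*Proof.* Let the automorphism add $\varepsilon_i$ to the $i$th share. By (R1) it acts on the first coordinate of the sums as $u\mapsto gu+\tau$ for some $\tau$. It also adds some bit $\beta_i(x)$ to the coordinate $b_i$ of all marks over $x$, and $\sum_{i\ge1}\beta_i(x)=x+gx$.

The rows of index $i$ span $Z_i\times Z_i^*$, and so do the columns. By (R2) the nondegenerate pairing $\alpha(z')+\alpha'(z)$ is preserved, so the actions on rows and columns are linear. By (R3) they induce one linear map $g_i$ of $Z_i$. Preservation of the pairing then forces both actions to have the form in the table, for some $F_i$. By (R4) and (R5), $g_i[u]=[gu+\tau]$ and (3.2) holds. In particular $g_i$ acts on $E$ as $g$.

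Write $g_i[n,u]=[n',u']$, where $n'$ does not depend on $u$. By (R5) and (R6), the images of the tests $(n,0,u,0)$, $u\in E$, give a solution for $P_{i,n}$. Lemma 3.2 yields $n'=g(n+\nu_i)$. The outputs now give $\beta_i(x)=(\nu_i)_x+\varepsilon_i$. Sum over $i\ge1$ and compare with (3.3). ∎

### 3.3. Fixing four vertices

A **double gadget** consists of two copies of $Q$ with their points identified and all other classes coloured differently.

**Proposition 3.5.** *Any four vertices of a double gadget are fixed by an automorphism that flips exactly one share in each copy.*

*Proof.* In each copy choose $j\ge1$ that is not the index of a given vertex. We always complete at $j$. Assign the place $[u]$ to a sum, $[n,u]$ to a test, and $[n,0]$ to an output.

For $g=1$, the vector $\tau$ and the vectors $\nu_i$ with $i\ne0,j$ can be chosen freely. After applying such an automorphism, we may assume the following in each copy.

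- If some given place is global, then $[0]$ is a given place.
- If some given place of index $i$ is local, then one of them has $n=0$, and no value of $n$ carries more given tests of index $i$ than $0$ does.

For $i\ne j$, let $S_i\le Z_i$ be spanned by the given global places and the given places of index $i$ in that copy. For a given row or column $(z,\alpha)$ put $\tilde\alpha=\alpha$, except that $\tilde\alpha=\alpha+B(u,\cdot)$ for a column of index $0$ at $[u]$. Here $B$ ignores the coordinate $\lambda$. Let $H_i$ consist of the sums $\sum\tilde\alpha$ over sets of given rows and columns of index $i$ with $\sum z=0$. For $\xi\in H_i$, let $\xi_n,\xi_u\in W$ be its restrictions to the last two coordinates.

**Claim 3.6.** *Some odd $g$ fixes all of the following, in both copies:*

1. *$n$ for $(\lambda,\mu,n,u)\in S_i$, and $u$ for $(\lambda,0,0,u)\in S_i$;*
2. *$\xi_u$ for $\xi\in H_i$, and $\xi_n$ when $\xi_u=0$;*
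3. *$\sum f$ over any even number of given tests with the same $i,n$ and with $\sum u\in\{0,\mathbf 1\}$;*
4. *$e_x$ for every given point $x$ or mark $(x,b)$.*

*Proof.* Add the given vertices one at a time, those with global places first, and follow the span in $W$ of the listed vectors. Suppose a new place is independent of the earlier ones in its $S_i$, modulo $(0,0,0,\mathbf 1)$. Then it adds at most one dimension through (1) and none through (2) or (3). Otherwise it adds nothing through (1) and at most one dimension through (2) or (3). A point or mark adds at most one dimension, and a share vertex adds none.

The first place can be taken to be $[0]$ or $[0,u]$, and it adds nothing. So Lemma 3.1 applies unless all four vertices are points or marks. In that case take a transposition. ∎

Take this $g$, with $\tau=0$ and $\varepsilon_i=0$ for $i\ne j$. For $i\ne0,j$ the form $F_i$ will be alternating, so $\nu_i=0$. Choose $Y_i$ such that
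$$Y_i(\mu,n)=gu+u\ \text{ for }(\lambda,\mu,n,u)\in S_i,\qquad\langle\xi_u,Y_i(\mu,n)\rangle=\langle\xi_n,gn+n\rangle\ \text{ for }\xi\in H_i\text{ and all }\mu,n.$$
These prescriptions are well defined by (1) and (2). They are compatible, since both give zero where both apply. Now $g_i$ fixes $S_i$ and $H_i$ pointwise for all $i\ne j$.

At the given rows and columns put $R(z,\cdot)=\tilde\alpha\circ g_i+\tilde\alpha$. This respects linear relations because $H_i$ is fixed, and each value vanishes on $S_i$. Extend $R$ to $S_i\times Z_i$ by zero on a complement, and apply Lemma 3.3. Use $D=0$ for $i\ne0$, and $D(z,z')=B(gu,gu')+B(u,u')$ for $i=0$. The resulting $F_0$ satisfies the second equation of (3.2), and the given rows and columns are fixed. All $q_i$, including $q_j$, vanish at the given global places. So the given sums, points, marks, outputs and share vertices are fixed too.

It remains to choose (D4) with $t_0=0$ and $\varphi(u)=g^{-1}f+f$ at each given test.

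First let $n=0$, so that $P_{i,0}=0$. On $\mathbb F_2\times(E/\langle\mathbf 1\rangle)$ prescribe, for each given test,
$$R\big((1,u),(\mu,v)\big)=\langle f,\ gv+v+\mu Y_i(1,0)\rangle.$$
This respects linear relations by (3), because $Y_i(1,0)=gu+u$ for each given $u$. It vanishes when $(\mu,v)$ is one of the given $(1,u)$. Lemma 3.3 extends it to an alternating form $K$. Then $\varphi(u)=K((1,u),(0,\cdot))$ is as required.

Now let $n\ne0$ carry a given test. It carries at most two. Take any solution $(\varphi,t_0)$. At a given test, $P_{i,n}$ vanishes at $u$ and $u+\mathbf 1$. Hence $t_0=0$ and the error $\varphi(u)+g^{-1}f+f$ has even weight. Add a constant to $\varphi$ to remove the error at the first test.

If there is a second test, at $u+d$, then $g$ fixes $d$. Its error is zero when $d=0$, by (3), and is orthogonal to $d$ when $d$ has weight 2. For $v\in E$, put $\varphi_v(v')=v+v'$ if $v+v'$ has weight 2, and $\varphi_v(v')=0$ otherwise. Equivalently, $\varphi_v(v')_a=\psi(v'+e_a)$, where $\psi$ is the indicator of $\{v+e_1,\dots,v+e_6\}$. So $(\varphi_v,0)$ is a solution for the zero function.

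If $e$ has weight 2 and $d+e$ does not, then adding $\varphi_{u+d+e}$ changes $\varphi(u+d)$ by $e$ and leaves $\varphi(u)$ unchanged. These vectors $e$ span $E$ when $d$ has weight 4 or 6. They span the even vectors orthogonal to $d$ when $d$ has weight 2. Hence the second error can also be removed.

Finally, $\varepsilon_j=\operatorname{sgn}g=1$. ∎

## 4. Stabilizers

### 4.1. Alternating quotients

In this subsection $m\ge6$ and $m\equiv0,1\pmod6$. Write $A_x$ for the stabilizer of $x$ in $\mathrm{Alt}(m)$. Put $\ell=\lceil\log_2(m+1)\rceil$, so that $\ell+2\le c(m)$.

**Lemma 4.1.** *Suppose $K\le\mathrm{Sym}(m)$ contains no $A_x$. Then there are at most $c(m)-1$ subgroups with trivial intersection, each an $\mathrm{Alt}(m)$-conjugate of $K$ or a point stabilizer of $\mathrm{Sym}(m)$.*

*Proof.* For $2\le j\le h-2$, the points of an $h$-set can be separated by at most $2h/3$ sets of size $j$ or $1$. Indeed, take the largest $t$ for which some $t$ sets of size $j$ cut out at least $1+3t/2$ atoms. One more set could split any two nontrivial atoms, and two more could split an atom of size at least four into four. So all atoms but one are singletons, and that one has size $a\le3$. Then $t\le2(h-a)/3$, and $a-1$ singletons complete the separation.

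Thus $2m/3$ subgroups suffice if $K$ preserves a set of size between $2$ and $m-2$. Otherwise $K$ has an orbit of size $m'\ge m-1$. If $K$ is primitive on it, or has blocks of size 2, then $K$ and $m'/2$ points suffice.

If $K$ has blocks of size $b\ge3$, fix a point $z$ of the orbit. Through the block containing $z$, conjugates with the same orbit supply all $(b-1)$-subsets of the other $m'-1$ points. So $1+2(m'-1)/3$ subgroups suffice, and here $m'\ne7$. In each case the integer part of the bound is at most $c(m)-1$. ∎

Let $H$ be a finite group, and let $\pi:H\to\mathrm{Sym}(m)$ be a homomorphism whose image contains $\mathrm{Alt}(m)$. A subgroup **covers** if its image contains $\mathrm{Alt}(m)$. An action of $H$ is **visible** if its kernel does not cover. The kernel then lies in $\ker\pi$.

**Lemma 4.2.** *Let $H$ act visibly on a finite set $\Sigma$.*

1. *There are $\ell$ subsets of $\Sigma$ whose setwise stabilizers intersect inside $\ker\pi$.*
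2. *If all point stabilizers cover, there are at most $c(m)$ points of $\Sigma\sqcup\{1,\dots,m\}$, at least two of them in $\Sigma$, whose pointwise stabilizer lies in $\ker\pi$.*

*Proof.* The intersection of two covering normal subgroups contains their commutator, so it covers. Hence there is a least covering normal subgroup $R$. Intersecting conjugates shows that no proper normal subgroup of $R$ covers. In particular $R$ is perfect, and an action of a subgroup containing $R$ is visible exactly when $R$ acts nontrivially.

Take a point moved by $R$ and a maximal chain of subgroups from its stabilizer up to $H$. The first member containing $R$ stabilizes a block, and acts primitively and visibly on a system of smaller blocks inside it.

By §2.4, this primitive group has a colouring with at most $m$ colours that only its identity preserves. (If it contains the alternating group, its degree is $m$.) Give the complement of the block one more colour and write the colours in binary. This proves (1).

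For (2) we use induction on $|\Sigma|$. By the same reduction we may assume that $H$ is faithful and primitive. Since point stabilizers cover, $\ker\pi\ne1$. If $R\cap\ker\pi=1$, then $R\cong\mathrm{Alt}(m)$ centralizes a transitive group and so is regular. A point and its images under two generators of $R$ then suffice, since their stabilizer centralizes $R$. So assume that $R\cap\ker\pi$ is transitive. Then the socle lies in $\ker\pi$.

*Product structure.* Suppose $H$ preserves $\Sigma=\Sigma_1^d$. If the action on the coordinates is visible, take a point and, for each set from (1), a point differing from it in exactly those coordinates. Otherwise $R$ fixes all coordinates. The stabilizer of the first coordinate acts visibly on $\Sigma_1$, with covering point stabilizers, because $R\cap\ker\pi$ is transitive. Apply induction to $\Sigma_1$ and keep the other coordinates constant. Two of the resulting points already determine the first coordinate position.

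*Nonabelian socle.* Suppose there is no product structure and the socle $T^d$ is nonabelian. By Schreier's conjecture the action on the $d$ factors is visible. So $d\ge3$, and $\Sigma$ is the set of cosets of the diagonal. Fix $1\ne t\in T$, and let $t_J$ have entry $t$ on $J$ and $1$ elsewhere. An element fixing the cosets of $1$ and $t_J$ preserves the partition $\{J,\bar J\}$. Use a singleton $J$ and the sets from (1). This takes $\ell+2$ points.

*Affine case.* Fix the origin. We may now assume that $H$ is an irreducible primitive linear group, with $R$ redefined for it, and we may use $c(m)-1\ge4$ further points.

Normal subgroups of $H$ act homogeneously. The abelian ones are cyclic and so are centralized by $R$. Let $N\le R$ be minimal among the normal subgroups of $H$ not centralized by $R$. Then $N$ is nonabelian and $N/Z(N)$ is a chief factor. The action on this factor is visible, since $[N,R,R]=1$ would give $[N,R]=1$.

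Let $U$ be an irreducible $N$-submodule, on which $N$ is faithful, and put $\mathbb K=\mathrm{End}_N(U)$. An element fixing a nonzero vector of $U$ preserves $U$ and acts on it $\mathbb K$-semilinearly. There are three cases.

(a) *$N/Z(N)$ is nonabelian and $N\le\ker\pi$.* Then $N$ is a central product of quasisimple groups $N_i$, and $U=\bigotimes U_i$ over $\mathbb K$. By Schreier's conjecture the action on the factors is visible. Fix a pure tensor $u$. For each set $J$ from (1), obtain $u_J$ by replacing the factors of $u$ in $J$ with nonproportional vectors. Then $i\notin J$ exactly when $u_J$ lies in the $\mathbb K$-span of the orbit of $u$ under $\prod_{h\ne i}N_h$. So these $\ell+1$ vectors suffice.

(b) *$N$ covers.* Then $N$ is quasisimple and $N/Z(N)=\mathrm{Alt}(m)$. Let $N_x$ be the derived group of the preimage of $A_x$ in $N$. The group induced on $U$ by its stabilizer is solvable modulo $N$. Therefore, if $u\ne0$ and $\pi(H_u)\ge A_x$, then $N_x$ fixes $u$. No nonzero vector is fixed by two of the groups $N_x$, as any two generate $N$.

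Suppose every nonzero vector of $U$ is fixed by some $N_x$. Take nonzero $u_1,u_2$ fixed by $N_1,N_2$. Then $u_1+u_2$ is fixed by a unique $N_x$, and $x\ne1,2$. But $N_1\cap N_2$ fixes $u_1+u_2$ and moves $x$, a contradiction. So Lemma 4.1 applies to some $\pi(H_u)$. It uses at least one conjugate, since $c(m)-1<m-1$.

(c) *$N/Z(N)$ is abelian.* By minimality $N$ is a $p$-group, and Hall's theorem applies. We may write $U=U_0\otimes\mathbb K^I$, where $I=\mathbb F_p^a$. The group $N\mathbb K^\times$ is generated by the scalars, the translations of $I$, the multiplications by characters of $I$, and possibly a quaternion group acting on $U_0$. The quaternion group is needed only if $p=2$ and $-1$ is not a square in $\mathbb K$. In that case $\dim U_0=2$ and its noncentral elements have no eigenvectors. Otherwise $\dim U_0=1$.

Let the nonzero vectors $f_1,f_2$ span $U_0$, let $\kappa$ generate $\mathbb K^\times$, and write $\chi_J$ for the indicator of $J\subseteq I$. By §2.4 there are nonempty $J_1,J_2$ with trivial common stabilizer in $\mathrm{AGL}(I)$. Fix the four vectors
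$$f_1\otimes\chi_{\{0\}},\qquad f_2\otimes\chi_I,\qquad f_1\otimes\chi_{J_1},\qquad\kappa f_1\otimes\chi_{J_2}.$$
The stabilizers of the first two in $N\mathbb K^\times$ are the group of characters and the group of translations. An element fixing both vectors normalizes both groups. Hence it acts as $f\otimes\chi_{\{x\}}\mapsto Af\otimes\chi_{\{\alpha x\}}$, where $\alpha\in\mathrm{GL}(I)$ and $A$ is a semilinear map fixing $f_1,f_2$. The last two vectors force $\alpha=1$ and $A=1$. So the element centralizes $N$ and lies in $\ker\pi$. ∎

### 4.2. Fans

Let $X$ be a graph and $\Gamma=\mathrm{Aut}(X)$. Write $a(u,v)\in\{0,1\}$ for adjacency.

A **fan** is a family of at least five disjoint nonempty vertex sets, called **blades**, any two of which are interchanged by an involutory automorphism fixing all other vertices. Such an automorphism is a **swap**. The images of $u$ under the swaps moving it are its **copies**. An **anchor** is a vertex together with copies of it in four other blades.

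If $u,z$ lie in one blade, then $z$ has the same adjacency to any two copies of $u$. To see this, swap $z$ into a blade containing none of $u$ and the two copies. Call $z$ **linked** to $u$ if this adjacency differs from $a(z,u)$. Equivalently, for any copy $u'$, the vertices linked to $u$ are those outside the blade of $u'$ that distinguish $u$ from $u'$.

Linkage is symmetric and is preserved by swaps. A fan is **connected** if linkage connects each blade. The restriction of a swap to a linkage component and its image is again an automorphism. So every fan has a connected fan with one blade inside each of its blades.

**Lemma 4.3.**

1. *The union of two connected fans with two common blades is a connected fan. Hence every connected fan lies in a unique maximal one.*
2. *An automorphism fixing an anchor of a maximal connected fan pointwise preserves that fan.*
3. *Let $\mathfrak F\ne\mathfrak G$ be maximal connected fans, the blades of $\mathfrak G$ being no larger than those of $\mathfrak F$. A swap of $\mathfrak G$ that preserves $\mathfrak F$ preserves each of its blades.*

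*Proof.* (1) Let $F_1,F_2$ be the common blades. Suppose other blades $F$ and $G$, one from each fan, share a vertex $z$. Let $z',z''\in F_1$ be copies of $z$ in the two fans. A vertex outside $F_1$ that distinguishes $z'$ from $z''$ must lie in $F\cup G$. Its copy in $F_2$ would then distinguish them too, which is impossible. So $z$ has the same linked vertices in both fans, and $F=G$ by connectivity. The missing swaps are obtained by conjugation.

(2) Let the anchor be $v,t_2v,\dots,t_5v$, where $t_i$ swaps $F_1$ and $F_i$, and put $t_1=1$. Suppose an automorphism $\gamma$ preserves each set $A_i=t_iA_1$, where $A_1\subseteq F_1$. Let $B_i$ be the set of vertices linked to a vertex of $A_i$. Take $z_1\in B_1$ and put $z_i=t_iz_1$.

For distinct $i,j,h$, the vertices $z_i,z_h$ have different neighbourhoods in $A_i$ and equal neighbourhoods in $A_j$. The same holds for $\gamma z_i,\gamma z_h$. So one of these two lies in $B_i\cup B_j$. As there are three choices of $j$, one of them lies in $B_i$.

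If $\gamma z_1\notin B_1$, then $\gamma z_2,\gamma z_3\in B_1$, contradicting the case $(i,h)=(2,3)$. By symmetry $\gamma$ preserves every $B_i$. Starting with $A_1=\{v\}$ and iterating, we see that $\gamma$ preserves $F_1,\dots,F_5$. Now apply (1).

(3) Suppose a swap $t$ of $G,G'\in\mathfrak G$ takes $F\in\mathfrak F$ to $F'\ne F$. By the size assumption, $F\cup F'=G\cup G'$. By (1), $\{F,F'\}\ne\{G,G'\}$. So some $u\in F\cap G$ and $z\in F\cap G'$ are linked in $\mathfrak F$.

Take $\mathfrak F$-copies of $u$ in three blades other than $F,F'$, and $\mathfrak G$-copies of $z$ in three blades other than $G,G'$. Among the nine pairs there is one, $(u',z')$, in which neither vertex lies in the blade of the other. Then
$$a(z,u)=a(z',u)=a(z',u')=a(z,u'),$$
contradicting linkage. ∎

### 4.3. Cost

For a vertex set $P$, let $\Gamma_P$ consist of the automorphisms that fix every vertex of $P$ and every blade of every maximal connected fan with an anchor in $P$. For $\Delta\le\Gamma$, the **cost** of a family $Y$ of vertex sets is the least $|P|$ such that $\Delta\cap\Gamma_P$ stabilizes each member of $Y$. If we fix a family in stages, passing each time to the smaller group, the costs add.

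A **sort** is a $\Delta$-invariant family of disjoint nonempty vertex sets. One vertex suffices to fix a member of a sort.

**Proposition 4.4.** *A sort $\mathcal O$ with $n$ members costs at most $c(n)$.*

*Proof.* Use induction on $n$. We may assume that $\Delta$ is transitive on $\mathcal O$. If $n\not\equiv1\pmod6$, fix one member. So let $n\equiv1\pmod 6$ and $n\ge7$.

Suppose there is a block of size $b$, where $1<b<n$. If $b\not\equiv1\pmod 6$, fix a member of the block. The total cost is at most $1+c(b-1)+c(n-b)\le c(n)$. If $b\equiv1\pmod 6$, fix all blocks and then their members, at cost $c(n/b)+(n/b)c(b)\le5n/6$.

By Bochert's bound we may now assume that $\Delta$ induces at least $\mathrm{Alt}(\mathcal O)$. Suppose the cost exceeds $c(n)$. By Lemma 4.1, the image of each vertex stabilizer contains some $A_x$. Let $F_x$ consist of the vertices whose stabilizer fixes $x\in\mathcal O$. Let $F_*$ consist of the remaining vertices, whose stabilizers cover.

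Apply Lemma 4.2(2) to $\Delta$ on $F_*$ with $m=n$, and to $\Delta_x$ on $F_x$ with $m=n-1$. Neither action can be visible. So the pointwise stabilizer of $F_*$ induces at least $\mathrm{Alt}(\mathcal O)$, and that of $F_x$ induces at least $A_x$.

For a 4-set $T\subseteq\mathcal O$, intersect the preimage of $\mathrm{Alt}(T)$ with each of these stabilizers, for $F_*$ and for $x\notin T$. We obtain normal subgroups of the preimage, each mapping onto $\mathrm{Alt}(T)$. Their intersection contains their iterated commutator. It therefore contains an element inducing a double transposition and supported on $\bigcup_{x\in T}F_x$.

Take two such elements whose 4-sets meet in one point. Their commutator permutes three sets $F_x$ cyclically and fixes all other vertices. Call such an automorphism a rotation. By conjugation, every triple has one.

Let $\gamma$ be a rotation moving $u$, and let $v$ lie outside the sets $F_x$ containing $u$ and $\gamma u$. Then
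$$a(u,v)=a(\gamma u,v).\tag{4.1}$$
This is clear if $\gamma$ fixes $v$. Otherwise, first move $v$ out of the support of $\gamma$ by a rotation fixing $u$ and $\gamma u$.

Let $\gamma$ rotate $F_1\to F_2\to F_3$. Define $t$ as $\gamma$ on $F_1$, as $\gamma^{-1}$ on $F_2$, and as the identity elsewhere. For $u\in F_1$ and $v\in F_2$, equation (4.1) for $\gamma^2$ gives
$$a(u,v)=a(\gamma^{-1}u,\gamma^{-1}v)=a(\gamma u,\gamma^{-1}v).$$
Together with (4.1), this shows that $t$ is an automorphism. So the sets $F_x$ form a fan. An anchor of a connected fan inside it fixes $\mathcal O$ at cost $5\le c(n)$, a contradiction. ∎

Let $\mathcal O_1,\dots,\mathcal O_m$ be sorts, with a $\Delta$-invariant relation between each two consecutive ones. A **chain** is a sequence of consecutively related members, one from each sort. A **cut** is an inclusion-minimal subset of $\mathcal O_1\sqcup\dots\sqcup\mathcal O_m$ meeting every chain. Each member of a cut has a **private** chain, which meets the cut nowhere else.

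**Proposition 4.5.** *A cut $Y$ costs at most $c(|Y|)$.*

*Proof.* Use induction on $|Y|$ and, for fixed $|Y|$, downward induction on the total size of its members. Once a nonempty $Y'\subseteq Y$ is fixed, we can delete its members from their sorts. Then $Y\setminus Y'$ is a cut, and it costs at most $c(|Y\setminus Y'|)$.

Restrict the sorts and relations to the orbits of the members and consecutive pairs of one chain. If a proper subset of $Y$ is a cut there, we are done by induction. So assume that $Y$ is still a cut. Omit the sorts that miss $Y$, composing the relations across them.

Call two members of $\mathcal O_i$, $i<m$, **twins** if they have the same successors. Suppose there are distinct twins. By transitivity, some $u\in Y\cap\mathcal O_i$ has a twin class $T$ with $|T|\ge2$. Insert after $\mathcal O_i$ the sort formed by the unions of the twin classes. Choose a cut $Y^*\subseteq(Y\setminus T)\cup\{T\}$, and put $Y_0=Y\setminus Y^*$. The private chain of $u$ shows that $T\in Y^*$, so $|Y^*|+|Y_0|=|Y|+1$.

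The private chain of a member of $Y\cap\mathcal O_{i+1}$ avoids $T$. Otherwise its beginning, followed by the end of the private chain of $u$, would avoid $Y$. Hence $Y_0\ne Y$.

If $|Y_0|\equiv1\pmod6$, fix $Y^*$ by induction and then $Y_0$. This costs at most
$$c(|Y^*|)+c(|Y_0|)=c(|Y^*|)+c(|Y_0|-1)\le c(|Y|).$$
Otherwise fix $u$, which also fixes $T$. Then fix $Y^*\setminus\{T\}$, and then $Y_0\setminus\{u\}$. This costs at most
$$1+c(|Y^*|-1)+c(|Y_0|-1)=c(|Y^*|-1)+c(|Y_0|)\le c(|Y|).$$

The same argument applies to predecessors. If there are no twins in either direction, fixing one sort fixes them all. Averaging over the images of a chain gives $\sum_i|Y\cap\mathcal O_i|/|\mathcal O_i|\ge1$. So some sort has at most $|Y|$ members, and Proposition 4.4 applies. ∎

## 5. Holding separators

In this section $X$ has treewidth at most $k$ and classes of size at most $s$. Put
$$r=2s^2L+12,\qquad w=\lceil5k/6+C(k/L+L^2+s^2L)\rceil,$$
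where $C$ is a sufficiently large absolute constant. Write $\mathcal F=\mathcal F_w(X,X)$. We assume throughout:

**(H)** Every member of $\mathcal F$ defined on at most $r$ vertices extends to an automorphism.

Our aim is Proposition 5.5, which replaces $r$ by $r+2s$. All fans below are maximal connected fans.

### 5.1. Positions

Let $g\in\mathcal F$ have domain $P$. By (H) and Lemma 4.3(2), $g$ induces a bijection $\mathfrak F\mapsto g\mathfrak F$ from the fans anchored in $P$ to those anchored in $g(P)$. It preserves whether a vertex lies in a blade of such a fan, and whether two vertices share a blade.

A **position** on $P$ is such a map $g$, together with a bijection $g_{\mathfrak F}:\mathfrak F\to g\mathfrak F$ for each of these fans, such that $g(F\cap P)\subseteq g_{\mathfrak F}(F)$ for all $F\in\mathfrak F$. Every member of $\mathcal F$ underlies a position. Positions can be restricted, inverted and composed.

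**Lemma 5.1.** *A position extends to any larger domain of size at most $w$.*

*Proof.* Extend $g$ within $\mathcal F$ to one new vertex $v$. Consider the fans anchored in $P$ in nonincreasing order of blade size. Suppose $v\in F\in\mathfrak F$, but $g(v)$ lies in a blade $F'\ne g_{\mathfrak F}(F)$. Then neither $F'$ nor $g_{\mathfrak F}(F)$ meets $g(P)$. Compose $g$ with a swap of these two blades.

This swap fixes $g(P)$, so it preserves all fans anchored there. By Lemma 4.3(3) it preserves every blade of the image fans already considered. After all corrections, choose compatible bijections for the newly anchored fans. ∎

Call $P$ **small** if $|P|\le w-2r$. A small set $P$ **holds** $v$ if every extension of the identity position on $P$ to $P\cup\{v\}$ fixes $v$. If $P$ holds all vertices of $Z$, so does every small superset. Each position on $P$ then determines a partial isomorphism $f$ on $Z$. This map is unchanged when we extend the position, or restrict it to a set that still holds $Z$.

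We shall also use **transport of walks**. Let $P$ hold $Z$, and let $g$ be a position on $P\cup U$ with $|U|\le r$. Given a walk in $X-Z$ between vertices of $U$, extend $g$ along the walk, retaining only the last vertex at each step. This gives a walk in $X-f(Z)$ between the images, with the same colours. It meets $g(U)$ exactly where the original walk meets $U$. Walks are transported back by $g^{-1}$.

### 5.2. Light sets

A set $Y$ is **light over $Z$** if for every $Z'\supseteq Z$ there is a set $P'$, called a **witness**, such that

- $|P'|\le\frac56|Y\setminus Z'|$, and
- every small $P\supseteq P'$ that holds $Z'$ also holds $Y$.

**Lemma 5.2.** *Let $Z_0\subseteq Z$. A set $Y$ is light over $Z$ in each of the following cases.*

1. *We have $|Y|\le sL$ and $a,b\in Z\setminus Z_0$. The set $Y$ is a minimal set of inner vertices meeting all shortest $a$–$b$ paths of $X-Z_0$ with a given colour sequence.*
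2. *We have $K\subseteq Z\setminus Z_0$. The set $Y$ consists of the vertices $v\notin Z_0\cup K$ of one class that cannot be separated in $X-Z_0$ from any vertex of $K$ by fewer than $L$ other vertices.*

*Proof.* (1) By moving $Y\cap Z'$ into $Z_0$, we may assume $Y\cap Z'=\varnothing$. For each distance from $a$ that occurs in $Y$, take the set of vertices at that distance on the given paths. Relate vertices in consecutive such sets if they lie on a common given path. Let $\Delta\le\Gamma$ stabilize these sets and relations. Then $Y$ is a cut. Let $P'$ be given by Proposition 4.5.

Let $\Psi$ be the union of the classes meeting $Y\cup P'$, so that $|\Psi|\le2s^2L$. By (H), an extension of the identity position on $P$ to $P\cup\Psi$ agrees on $\Psi$ with an automorphism $\delta$. Transport gives $\delta\in\Delta$. Every blade of a fan anchored in $P'$ meets $\Psi$, so $\delta\in\Gamma_{P'}$. Hence $\delta$ fixes $Y$ pointwise.

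(2) Argue in the same way, with $\Delta$ the stabilizer of $Y\setminus Z'$ and with Proposition 4.4. Transport preserves the property defining $Y$, since a potential separator can be included in $U$. ∎

Fix a set $A$ with $|A|\le r+2s$. From now on, bags and neighbourhoods are taken in $X-A$. An **adhesion set** is a set $N(D)$ as in Lemma 2.1.

**Lemma 5.3.** *Let $\Omega$ be a bag or an adhesion set. There are a set $K$ of $O(k/L+L^2)$ vertices, called pins, and disjoint sets $Y_1,\dots,Y_t\subseteq\Omega$ of size at most $sL$ with the following properties. The sets $K,Y_1,\dots,Y_t$ cover $\Omega$, and each $Y_j$ is light over $A\cup K\cup Y_1\cup\dots\cup Y_{j-1}$.*

*Proof.* Let $Z$ denote the union of the sets $Y_j$ chosen so far.

To cover a nonempty adhesion set $S=N(D)$, pin a vertex $a\in D$ and a vertex $b$ of the second component from Lemma 2.1(2). While $S\not\subseteq Z$, these vertices are connected in $X-Z_0$, where $Z_0=A\cup(S\cap Z)$. Consider the shortest $a$–$b$ paths there with one colour sequence. For a vertex $v$ on such a path, let $\mu(v)$ be the least size of a subset of $S$ meeting all initial segments that end at $v$. Put $\mu(v)=\infty$ if there is no such subset.

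If $\mu(b)<L$, take a set attaining $\mu(b)$ as the next $Y_j$. Otherwise choose $v$ nearest to $a$ with $L\le\mu(v)<\infty$. Then $v\notin S$, and each of its at most $s$ predecessors has $\mu<L$. So $\mu(v)\le sL$. Pin $v$ and take a set attaining $\mu(v)$. Lemma 5.2(1) applies in both cases. Each pin other than $a,b$ accounts for at least $L$ new vertices of $Z$.

For a bag $\Omega$, repeat this while some component $D$ of $X-A-\Omega$ has $|N(D)\setminus Z|\ge L$. This uses $O(k/L)$ pins. Put $\Omega_0=\Omega\setminus Z$. If $|\Omega_0|\le L^2$, pin all of it. Otherwise pin a subset $K_0\subseteq\Omega_0$ of size $L$, and work in $X-(A\cup Z)$.

A vertex of a component $D$ is separated from some vertex of $K_0$ by $N(D)\setminus Z$, which has size less than $L$. On the other hand, a set $S'$ of fewer than $L$ vertices does not separate two vertices $v,x\in\Omega_0\setminus S'$. Indeed, some $y\in\Omega_0\setminus\{v,x\}$ lies neither in $S'$ nor in the neighbourhood of a component meeting $S'$. By Lemma 2.1(3), $y$ is joined to both $v$ and $x$ by paths avoiding $S'$.

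Hence the intersections of $\Omega_0\setminus K_0$ with the classes are light by Lemma 5.2(2). ∎

For each such $\Omega$, fix a **standard set** $P(\Omega)$ consisting of $A$, the pins, and witnesses for the sets $Y_j$. It holds $A\cup\Omega$.

**Lemma 5.4.** *Let $\Omega,\Omega'$ be bags or adhesion sets, one containing the other. Then $P(\Omega)$ can be changed into $P(\Omega')$ by adding and deleting vertices, so that every intermediate set holds $A\cup(\Omega\cap\Omega')$ and stays small when one more vertex is added.*

*Proof.* Add the pins for $\Omega'$. Pass successively through the sequences
$$Y'_1,\dots,Y'_i,Y_1,\dots,Y_t\qquad(i=0,1,\dots).$$
For each term keep a witness over the union of $A$, the pins and the preceding terms. For $Y'_i$ use its standard witness. The witnesses have total size at most $\frac56|\Omega\cup\Omega'|\le\frac56(k+1)$.

To increase $i$, first add the witness for the new term. Then, for each $Y_j$ in turn, add its new witness and discard its old one. The old witnesses remain valid in the meantime, and at most $2sL$ extra vertices are in use. At the end discard the witnesses and pins for $\Omega$. All sizes are at most $5k/6+O(k/L+L^2+s^2L)$, so the sets are small when $C$ is large. ∎

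**Proposition 5.5.** *Every member of $\mathcal F$ with domain $A$ extends to an automorphism of $X$.*

*Proof.* We first prove the following by induction on $|D|$.

**Claim 5.6.** *Let $D$ be a component of $X-A-\Omega$ for a bag $\Omega$. Let $S=N(D)$ and $v\in D$. Let a position $g$ on $P(S)\cup\{v\}$ determine $f$ on $A\cup S$, and let $D'$ be the component of $X-f(A\cup S)$ containing $g(v)$. Then $f$ extends to an isomorphism between the graphs induced on $A\cup S\cup D$ and on $f(A\cup S)\cup D'$.*

*Proof.* Take $\Omega'$ from Lemma 2.1(1). By Lemmas 5.1 and 5.4, move to a position on $P(\Omega')\cup\{v\}$ without changing $f$ or $g(v)$. This extends $f$ to $A\cup\Omega'$.

Extend the position to a class $\Phi$, and let $h$ be the resulting permutation of $\Phi$. By transport, $h$ maps $\Phi\cap D$ onto $\Phi\cap D'$. For $u\in(\Phi\cap D)\setminus\Omega'$, let $D_u$ be its component in $X-A-\Omega'$. Restrict to $P(\Omega')\cup\{u\}$, move to $P(N(D_u))\cup\{u\}$, and apply induction. By transport, the image of $D_u$ so obtained contains no vertex of $f(\Omega')$. It is therefore the component of $X-f(A\cup\Omega')$ containing $h(u)$.

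Thus $h$ preserves the isomorphism type, over $f$, of the component containing a vertex. This holds for every class $\Phi$. Hence $D$ and $D'$ contain equally many components of each type. Match these components and combine their isomorphisms. ∎

Now regard the given map as a position and extend it to $P(\varnothing)$. The same counting argument, with $\Omega'=\varnothing$, matches the components of $X-A$ with those of $X-f(A)$. ∎

## 6. Proofs of Theorems 1 and 2

### 6.1. Proof of Theorem 1

Take a double gadget for each edge of the $m\times m$ grid, and assign one of its two copies of $Q$ to each end of the edge. Add the following classes.

- For each share $\sigma$, a **share gate** $\mathbb F_2^5$. Its vertex $a$ is joined to the vertex $\sum_la_l$ of $\sigma$.
- For each grid vertex, five **node gates** numbered $l=1,\dots,5$. Each consists of the even vectors $a'$ indexed by the shares assigned to that vertex.

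Join $a$ in the gate of $\sigma$ to $a'$ in the $l$th node gate of the same grid vertex when $a_l=a'_\sigma$. Give all classes different colours, and call the result $X$. Define $X'$ in the same way, but with odd vectors in one node gate.

An isomorphism $X\to X'$ would add one bit $b(\sigma,l)$ to both coordinates $a_l$ and $a'_\sigma$. The node gates show that these bits have sum $1$. The share gates show that their sum is the parity of the number of flipped shares. By Proposition 3.4 that number is even in each double gadget. So $X\not\cong X'$.

We show that Duplicator wins with $5(m-2)$ pebbles. The **region** of a grid vertex consists of its node gates. The region of a grid edge consists of its double gadget and share gates. A region is **busy** if it contains at least five pebbles, so at most $m-2$ regions are busy.

Duplicator maintains an unpebbled node gate $\gamma$, lying on a horizontal grid line without busy regions, and an isomorphism $X-\gamma\to X'-\gamma$ that agrees with the pebbles. Initially $\gamma$ is the odd gate. Such an isomorphism is again described on the gates by bits $b(\sigma,l)$, whose sum has the wrong parity only at $\gamma$.

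For each class $\Phi$, choose a horizontal line containing neither a busy region nor $\Phi$. A vertical line without busy regions joins it to the current one. This gives a grid path, through regions that are not busy, from the vertex of $\gamma$ to the new line. Choose an unpebbled node gate at each vertex of the path, beginning with $\gamma$.

On each edge of the path apply Proposition 3.5, counting a pebble in a share gate as a pebble on its share. This flips one share at each end of the edge, and the gates of these shares are unpebbled. Toggle the bits between them and the chosen node gates. The pebbles are respected, and the wrong parity moves to the last chosen gate. The new isomorphism is therefore defined on $\Phi$.

Duplicator plays the bijection that agrees on each class $\Phi$ with the isomorphism obtained for $\Phi$. This maintains her invariant. Hence $X$ has WL-dimension at least $5(m-2)$.

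To bound the pathwidth, process the grid vertices line by line. At most $m+1$ grid edges leave the processed part, and the six points of each such edge separate its two copies of $Q$. The part of $X$ assigned to one grid vertex has bounded size. So $X$ has pathwidth at most $6m+O(1)$, and we take $m=k/6-O(1)$.

All classes have bounded size. For uncoloured examples, attach $iM$ leaves to every vertex of the $i$th class, where $M$ exceeds all degrees. This raises the pathwidth by at most one, and it preserves both nonisomorphism and Duplicator's win. ∎

### 6.2. Proof of Theorem 2

Let $r,w$ be as in Section 5. We prove that, for every graph $X$ as in the theorem and every graph $X'$, each $g\in\mathcal F_w(X,X')$ defined on at most $r$ vertices extends to an isomorphism. The case of the empty map gives the theorem.

Use induction on the number of edges of $X$. The edgeless case is clear. Otherwise choose classes $\Phi,\Phi'$, possibly equal, joined by an edge. Delete all edges between the classes of these colours in both graphs, obtaining $X_0,X_0'$. Then $\mathcal F_w(X,X')\subseteq\mathcal F_w(X_0,X_0')$. By induction, $X_0\cong X_0'$ and $X_0$ satisfies (H).

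Extend $g$ within $\mathcal F_w(X,X')$ to $\Phi\cup\Phi'$. Its domain now has at most $r+2s$ vertices. By Proposition 5.5 it extends to an isomorphism $X_0\to X_0'$. This isomorphism agrees on $\Phi\cup\Phi'$ with a partial isomorphism from $X$ to $X'$, so it also respects the deleted edges. ∎
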